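\documentclass[11pt]{amsart}
\usepackage{amssymb,longtable}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\st}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{nott}{Notation and terminology}

\title{Log del Pezzo surfaces with fractional indices below one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the log del Pezzo surfaces $S$ with fractional index $r(S)\in(1/3,1/2)$, in every characteristic. For each $k\geq2$, we also show that if $1/k\leq r(S)<1/(k-1)$ and the numerator of $r(S)$ exceeds a quadratic bound in $k$, then $S$ belongs to one of finitely many explicit series. The bound is optimal for every $k$.
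\end{abstract}

\maketitle

\section{Introduction}

A \emph{log del Pezzo surface} is a normal projective log-terminal surface $S$ with $-K_S$ ample. We can write $-K_S\equiv r(S)L_S$ for a unique primitive ample Cartier class $L_S$. The rational number $r(S)$ is the \emph{fractional index} of $S$, and $\FS_2$ denotes the set of its values.

\begin{fact}
\begin{enumerate}
\item \cite{A} Over $\mathbb C$, the set $\FS_2$ has no infinite increasing sequence, and it accumulates exactly at $0$ and at the numbers $1/k$, $k\in\Z_{>0}$.
\item \cite{F} The surfaces with $r(S)\geq1/2$ are classified, the case where $2K_S$ is Cartier being treated in \cite{AN,N}. The elements of $\FS_2\cap(1/2,1)$ are the numbers $(2s+t)/(4s+t)$ with $s\in\Z_{>0}$ and $t\in\{4,5,6\}$.
\end{enumerate}
\end{fact}

Our first result carries Fujita's classification down to the next accumulation point. The surfaces in question have Gorenstein index at least five, so they do not occur in the classification \cite{FY} for index three.

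\begin{thm}[=Theorem \ref{main} and Corollary \ref{spec}]\label{intro1}
The log del Pezzo surfaces with $1/3<r(S)<1/2$ form $14$ infinite series and $51$ further types. The set $\FS_2\cap(1/3,1/2)$ consists of $9/19$ and of the numbers
\[
\frac{p}{3p-6}\ \ (p>6),\qquad \frac{p}{3p-10}\ \ (p>10,\ 3\nmid p),\qquad \frac{p}{3p-12}\ \ (p>12,\ 3\nmid p-1),
\]
where $p$ is an integer.
\end{thm}

The second result concerns the whole range $r(S)<1$. In Section \ref{std} we construct, for each $k$, finitely many explicit series of surfaces, the \emph{standard surfaces of degree $k$}, and we compute their fractional indices. Put
\[
\beta_k:=k^2+3k+1\ \text{ for even }k,\qquad \beta_k:=k^2+2k\ \text{ for odd }k.
\]

\begin{thm}[=Theorem \ref{main2}]\label{intro2}
Let $k\geq2$ and $1/k\leq r(S)<1/(k-1)$. If the numerator of $r(S)$ exceeds $\beta_k$, then $S$ is standard of degree $k$. The bound $\beta_k$ is optimal for every $k$.
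\end{thm}

\begin{remark}
Alexeev \cite{A} also describes the complex surfaces whose fractional index lies in a sufficiently small punctured neighborhood of $1/k$. Theorem \ref{intro2} is an effective and sharp statement of this kind, in any characteristic. For each $\varepsilon>0$, it classifies the surfaces with $r(S)\geq\varepsilon$ apart from finitely many values of $r(S)$ and finitely many configurations of singularities. We do not list these exceptions when $r(S)\leq1/3$. In particular, the endpoint $r(S)=1/3$ is not treated.
\end{remark}

We use Nakayama's eliminations \cite{N}, a variant of the triplets of \cite{F}, and the iterated adjunction of \cite{FY,F2}; see Sections \ref{prel} and \ref{ldp}. The case analysis in Section \ref{class} is kept short by an inequality (Lemma \ref{basic} (3)) which usually forces a $\pr^1$-fibration to have only one horizontal exceptional curve. The horizontal degree of the exceptional divisor is also the guiding invariant in the work of Palka and Pe{\l}ka \cite{PP} on Picard number one. In Section \ref{std} we prove Theorem \ref{intro2} by an estimate on the dual trees of the singular fibers.

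\begin{nott}
The base field is algebraically closed, of any characteristic. A \emph{fibration} is a $\pr^1$-fibration over $\pr^1$, and $F$ denotes a fiber. On $\F_n$, unless stated otherwise, $\sigma$ is a minimal section and $\sigma_\infty$ is a section disjoint from it.

We write $[n_1,\dots,n_j]$ for a chain of nonsingular rational curves with self-intersections $-n_i$; an exponent denotes repetition. The symbol $\st{n;T_1,T_2,\dots}$ is a $(-n)$-curve with chains $T_i$ (the \emph{arms}) attached by their first components. The minimal resolution graphs of log-terminal points are the chains, and the stars with three arms of determinants $m_i$ such that $\sum1/m_i>1$, all entries being at least $2$ \cite[\S4.1]{KM}. These points are rational, so a divisor on the resolution which is numerically trivial on the exceptional curves descends to a Cartier divisor \cite{Ar}.
\end{nott}

\section{Preliminaries}\label{prel}

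\subsection{Elimination of subschemes}

Let $\Delta$ be a curvilinear zero-dimensional subscheme of a nonsingular surface $Z$. Its \emph{elimination} $\phi\colon M\to Z$ is the minimal resolution of the blowup of $\Delta$. It is a composition of $\deg\Delta$ blowups of points, which we call the \emph{centers}. The \emph{contact} of a nonsingular curve $C$ at $P\in\Delta$ is the length of $\Delta\cap C$ at $P$. It is the number of centers over $P$ lying on the strict transforms of $C$.

\begin{lemma}[{\cite[\S2]{N}, \cite[\S2.1]{F}}]\label{elim}
A birational morphism $\phi\colon M\to Z$ of nonsingular projective surfaces is an elimination if and only if $-K_M$ is $\phi$-nef. Over a point $P\in\Delta$ of length $m$ lies a chain $\Gamma_1,\dots,\Gamma_m$ of type $[2^{m-1},1]$, and a curve of contact $c$ meets $\Gamma_c$. Of two transversal curves through $P$, at least one has contact one. If $C,C'$ are transversal with contacts $c,1$, then the coefficient of $\Gamma_i$ in $\phi^*(\gamma C+\gamma'C')-K_{M/Z}$ is $\gamma\min\{i,c\}+\gamma'-i$.
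\end{lemma}

We will often use that distinct curves $C,C'$ share at most $C\cdot C'$ centers.

\subsection{Singular fibers}\label{trees}

Consider a singular fiber $\sum x_CC$ of a fibration on a nonsingular surface with a section $\sigma$. The component meeting $\sigma$ is the \emph{root} of the dual tree. The other components can be blown down; let $a_C$ be their discrepancies, with $a_C=0$ for the root. Put
\[
\omega(C):=a_C/x_C,\qquad\theta(C):=(a_C+1)/x_C.
\]
For an edge $e$ from $C$ to a child $C'$, put $\mu_e:=\gcd(x_C,x_{C'})$ and $\ell_e:=1/(x_Cx_{C'})$. The curve $C'$ and its descendants form a \emph{branch} at $C$, which is \emph{simple} if $\mu_e=x_C$. The following is well known (cf.\ \cite{FJ}).

\begin{lemma}\label{tree}
\begin{enumerate}
\item We have $\theta(C')-\theta(C)=\mu_e\ell_e$.
\item Let $\mu$ be the value of $\mu_e$ on the edge entering $C$, with $\mu=1$ for the root. If $\mu=x_C$, all branches at $C$ are simple. Otherwise exactly one is not simple, and its edge has $\mu_e=\mu$.
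\item A simple branch at $C$ blows down to a point of $C$. Each $D$ in it satisfies $\omega(D)\geq\theta(C)$, with equality if and only if $D$ is obtained by blowing up points on the strict transforms of $C$ only.
\end{enumerate}
\end{lemma}

\begin{proof}
Blowing up a node adds the pairs $(x,a+1)$ of the two curves and subdivides an edge without changing $\mu_e$. Blowing up any other point of $C$ starts a simple branch with the pair $(x_C,a_C+2)$. Induction gives (1), (2) and the first part of (3). The number $x_D(\theta(D)-\theta(C))$ is zero for $D=C$, is additive in blowups of the first kind, and increases by one in those of the second kind. This gives the rest.
\end{proof}

\section{Log del Pezzo surfaces}\label{ldp}

\subsection{Numerical properties}

Let $S$ be a log del Pezzo surface with $r:=r(S)<1$, let $M\to S$ be its minimal resolution, and let $L$ be the pullback of $L_S$. Then $L$ is primitive. Put $B:=-K_{M/S}\geq0$ and $p:=-K_M\cdot L$, so that
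\[
-K_M\equiv rL+B,\qquad r=p/L^2,\qquad p\equiv L^2\pmod 2.
\]

\begin{lemma}\label{basic}
\begin{enumerate}
\item Every negative curve on $M$ is exceptional over $S$ or is a $(-1)$-curve. The surface $M$ is not $\pr^2$ or $\F_n$, and $K_M+L$ is nef.
\item Every member of $|-K_M|$ contains the support of $B$.
\item Take a fibration of $M$ and put $d:=L\cdot F$. Let $\{C_i\}$ be a set of horizontal exceptional curves which contains all horizontal components of $B$, and put $f:=\sum F\cdot C_i$. Then
\[
rd\leq2,\qquad dp+(f-2)L^2\leq2d^2.
\]
If $\{C_i\}$ consists of one bisection, then $p\leq d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nonexceptional curve is $K_M$-negative. If $M$ were $\pr^2$ or $\F_n$, we would have $r\geq1$. Hence every $K_M$-negative extremal ray is spanned by a $(-1)$-curve \cite[Theorem 2.1]{M}, on which $L$ is positive.

(2) If $D\in|-K_M|$, then $D-B\equiv rL$ is effective by the negativity lemma.

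(3) Let $f_i:=F\cdot C_i$ and $n_i:=-C_i^2$, and let $1-\epsilon_i$ be the coefficient of $C_i$ in $B$. From $B\cdot F=2-rd$ we get $rd\leq2$ and $\sum f_i\epsilon_i=rd+f-2$. From $B\cdot C_i=2-n_i$ we get $n_i\epsilon_i\leq2$. The divisor $G:=F+\sum(f_i/n_i)C_i$ satisfies $L\cdot G=d$ and $G^2\geq\sum f_i^2/n_i$. The Hodge index theorem gives $2d^2\geq L^2\sum f_i^2\epsilon_i$, and both bounds follow.
\end{proof}

\subsection{Fundamental triplets}

From here to the end of Section \ref{class} we assume $1/3<r<1/2$, that is, $2p<L^2<3p$. Put $E_M:=B/(1-r)$. Its coefficients are less than $1/(1-r)<2$.

Let $\phi\colon M\to Z$ be a birational morphism to a nonsingular surface such that $K_M+L$ is $\phi$-trivial. By Lemma \ref{elim}, it is the elimination of some $\Delta$. Put $L_Z:=\phi_*L$ and $E:=\phi_*E_M$. We call $(Z,E,\Delta)$ a \emph{fundamental triplet} of $S$. Together with $r$ it determines $S$, because
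\[
-K_Z\equiv rL_Z+(1-r)E,\qquad L=\phi^*L_Z-K_{M/Z},\qquad E_M=\phi^*E-K_{M/Z}.
\]
Every point of $\Delta$ lies on $E$. Since $L$ is trivial on the components of $E_M$, we have
\begin{equation}\label{deg}
L_Z\cdot E=\deg\Delta,\qquad L_Z\cdot C=\deg(\Delta\cap C)\ \text{ for each nonsingular component $C$ of $E$}.
\end{equation}

Suppose that $E$ has simple normal crossings at a point $P\in\Delta$ of length $m$. If $P$ lies on only one component $C$, with contact $c$, we call $P$ \emph{free} and denote it by $(cC;m)$. If it lies on $C,C'$ with contacts $c,1$, we denote it by $(cC,C';m)$. Let $\gamma,\gamma'$ be the coefficients of $C,C'$, with $\gamma'=0$ at a free point.

\begin{lemma}\label{local}
We have
\begin{equation}\label{loc}
c\gamma+\gamma'=m\in\{c,c+1\}.
\end{equation}
At a free point, either $\gamma=1$ and $m=c$, or $\gamma=(c+1)/c$ and $c\geq2$.
\end{lemma}

\begin{proof}
The $(-1)$-curve $\Gamma_m$ has coefficient zero in $E_M$. So $\Gamma_c$ has coefficient $m-c$, which is less than $2$.
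\end{proof}

\begin{lemma}\label{conv}
Let $Z$ be a nonsingular projective rational surface, $L_Z$ a divisor, $E$ an effective $\Q$-divisor with simple normal crossing support and coefficients less than $1/(1-r)$, and $\Delta\neq\emptyset$ a curvilinear subscheme supported on $E$. Assume $-K_Z\equiv rL_Z+(1-r)E$, \eqref{deg}, \eqref{loc} and $L_Z^2>\deg\Delta$. If $K_Z+L_Z$ or $2K_Z+L_Z$ is nef, then $(Z,E,\Delta)$ is a fundamental triplet of a log del Pezzo surface of fractional index $r$.
\end{lemma}

\begin{proof}
We have $(1-2r)L_Z\equiv(2K_Z+L_Z)+2(1-r)E$, and $L_Z$ is nonnegative on the components of $E$. So if $2K_Z+L_Z$ is nef, then so are $L_Z$ and $K_Z+L_Z$.

Define $L$ and $E_M$ on the elimination as above. Then $K_M+L$ is nef. By Lemma \ref{elim}, the coefficients of $E_M$ lie in $[0,1/(1-r))$ and its components are $L$-trivial. As $(1-r)L\equiv(K_M+L)+(1-r)E_M$, the divisor $L$ is nef and big. By the base point free theorem in the form \cite[Proposition 2.12]{F}, it is the pullback of an ample Cartier divisor on a surface $S$, which is then log del Pezzo. The resolution $M\to S$ is minimal since $K_M+L$ is nef, and $L$ is primitive since $L\cdot\Gamma_m=1$.
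\end{proof}

\begin{proposition}\label{cases}
We can choose $Z$ so that one of the following holds, where $A:=2K_Z+L_Z$.
\begin{enumerate}
\item $Z=\pr^2$ and $\deg L_Z\in\{4,5,6\}$.
\item $Z=\F_n$ and $L_Z\cdot F=2$.
\item $Z=\F_n$, $L_Z\cdot F=3$ and $(K_Z+L_Z)^2\geq2$.
\item $Z$ has a fibration with $A\sim\delta F$, where $\delta\in\Z_{\geq0}$.
\item There is an elimination $\psi\colon Z\to X$ with $A=\psi^*A_X$ and $A_X$ nef. Either $X=\pr^2$ and $\deg A_X\in\{1,2\}$, or $X=\F_n$, $A_X\cdot F=1$ and $A_X^2\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Contract $(-1)$-curves of $L$-degree one as long as possible. Then $K_Z+L_Z$ is nef and nonzero, and $A$ is nonnegative on all $(-1)$-curves. If $A$ is not nef, \cite[Theorem 2.1]{M} gives (1), or $Z=\F_n$ with $L_Z\cdot F\in\{2,3\}$. A nef divisor on $\F_n$ of fiber degree one has square at least two, unless it is the other ruling of $\F_0$ or the pullback of a line to $\F_1$. So we get (2) or (3).

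If $A$ is nef, contract $A$-trivial $(-1)$-curves as long as possible. This gives an elimination $\psi\colon Z\to X$. Since $r>1/3$, the divisor $K_X+A_X=\psi_*(3K_Z+L_Z)$ is not nef. The same argument gives (1), (4) or (5).
\end{proof}

\section{Classification of fundamental triplets}\label{class}

In the lists below we omit the free points with $m=c$. They form an arbitrary subscheme of the components of coefficient one, away from the other components, of the length required by \eqref{deg}. The graphs are those of the non-Gorenstein points of $S$.

\begin{thm}\label{main}
A log del Pezzo surface has $1/3<r(S)<1/2$ if and only if it has a fundamental triplet of one of the following types. All types occur, and they are distinguished by $r(S)$ and the graph.

\smallskip
\noindent\textbf{The $14$ series.} Here $Z=\F_{n-J}$, and $E$ is supported on $\sigma$ and one or two fibers. The coefficient of $\sigma$ is $\kappa:=(2-3r)/(1-r)$, and each fiber is of one of four kinds:
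\[
\begin{array}{c|c|c|l}
&\text{coefficient}&\text{point}&\text{arm attached to the $(-n)$-curve $\sigma\subset M$}\\\hline
\mathrm a&1&&[3]\\
\mathrm b&4/3&(3F;4)&[3,2^3]\\
\mathrm c&(3-\kappa)/3&(3F,\sigma;3)&[2,2],\text{ with a further singular point }[3]\\
\mathrm d&(4-\kappa)/3&(3F,\sigma;4)&[2^3,3]
\end{array}
\]
Moreover, $N=\deg\Delta$, the number of fibers of kinds $\mathrm c$ and $\mathrm d$ is $J$, and
\[
3n>12+J-N,\qquad r=\frac{3n+6-J-N}{9n-3J-N}.
\]

\noindent\textbf{The $20$ types of Table 1.} Here $l,l_i$ are lines on $\pr^2$, or the cyclically ordered sides of a quadrangle of rulings on $\F_0$. The curve $Q$ is a nonsingular conic on $\pr^2$, or a section of self-intersection two on $\F_n$.

\smallskip
\noindent\textbf{The $28$ types of Table 2.} Here $Z$ has a fibration with $L_Z=-2K_Z+\delta F$ and a section $\sigma$ with $L_Z\cdot\sigma=\deg(\Delta\cap\sigma)$. We use the following fibers.
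\begin{itemize}
\item $\I_0$ is a nonsingular fiber $C_0$.
\item $\I_{u,i}$ is a chain $C_0,\dots,C_u$ of type $[1,2^{u-1},1]$, with $\sigma$ meeting $C_i$.
\item $\II_2=[2,1,2]$, and $\II_u=\st{2;[2],[2],[2^{u-3},1]}$ for $u\geq3$. The $(-1)$-curve is $C_0$.
\end{itemize}
All points of $\Delta$ lie on the fiber in the first column. If $u'=0$, there is no other singular fiber. Otherwise there is exactly one, of type $\I_{2,1}$ or $\II_2$ if $u'=2$ and of type $\II_3$ if $u'=3$, and its $(-1)$-curves are not in $E$. The divisor $E$ is $\rho\sigma$, with $\rho:=(2-4r)/(1-r)$, plus a divisor on these fibers. It is determined by the coefficient $\gamma_0$ of $C_0$ and by $E\cdot C=-\frac\rho2K_Z\cdot C$ for vertical curves $C$.

\smallskip
\noindent\textbf{Three further types.} Here $Z\to X$ eliminates a subscheme of length $i$ of a curve $C$, supported at one point (not on $\sigma$). If $G$ is the resulting $(-1)$-curve, then $\Delta=(2G,C;m)$.
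\[
\begin{array}{c|c|c|c|c|c|l}
X&\psi_*L_Z&C&i&m&r&\text{graph}\\\hline
\pr^2&7l&l&3&2&13/35&[3,2]+[3,2,2]\\
\pr^2&7l&l&3&3&6/17&[3,2,2,3,2,2]\\
\F_2&5\sigma_\infty&F&2&2&7/20&[3,2]+[2,3,2]
\end{array}
\]
\end{thm}

{\small\renewcommand{\arraystretch}{1.2}
\begin{longtable}{r|c|l|l|c|l}
\caption{Types on $\pr^2$ and $\F_n$.}\\
&$Z$&$E$&points&$r$&graph\\\hline
1&$\pr^2$&$\frac98Q$&$(8Q;9)$&$3/7$&$[4,2^8]$\\
2&$\pr^2$&$l_1+\frac54l_2$&$(4l_2;5)$&$3/7$&$[3,3,2^4]$\\
3&$\pr^2$&$\frac34(l_1+l_2+l_3)$&$(3l_i,l_{i+1};3)$, $i\in\Z/3$&$3/7$&$3[3,2,2]$\\
4&$\pr^2$&$\frac65l$&$(5l;6)$&$9/19$&$[4,2^5]$\\
5&$\pr^2$&$l_1+\frac45l_2$&$(5l_2,l_1;5)$&$3/8$&$[4,2^4]+[4]$\\
6&$\pr^2$&$l$&&$2/5$&$[5]$\\
7&$\pr^2$&$\frac76l$&$(6l;7)$&$11/29$&$[5,2^6]$\\
8&$\pr^2$&$\frac43l$&$(3l;4)$ twice&$5/14$&$[2^3,5,2^3]$\\\hline
9&$\F_5$&$\sigma+\sigma_\infty$&&$2/5$&$2[5]$\\
10&$\F_4$&$\frac78\sigma+\frac98\sigma_\infty$&$(8\sigma_\infty;9)$&$3/7$&$[4,2^8]+[4]$\\
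11&$\F_4$&$\sigma+\sigma_\infty+\frac12F$&$(2F,\sigma_\infty;2)$&$3/7$&$2[4,2]$\\\hline
12&$\F_4$&$\frac43\sigma$&$(3\sigma;4)$&$2/5$&$[7,2^3]$\\
13&$\F_1$&$\frac43\sigma+F$&$(3\sigma;4)$&$2/5$&$[3,4,2^3]$\\
14&$\F_0$&$\frac43(\sigma+F)$&$(3\sigma;4)$, $(3F;4)$&$2/5$&$[2^3,3,3,2^3]$\\
15&$\F_0,\F_2$&$\frac43Q$&$(3Q;4)$ twice&$2/5$&$[2^3,4,2^3]$\\
16&$\F_1$&$\frac54\sigma$&$(4\sigma;5)$&$3/7$&$[5,2^4]$\\
17&$\F_0,\F_2$&$\frac76Q$&$(6Q;7)$&$5/11$&$[4,2^6]$\\
18&$\F_0$&$\frac23(l_1+\dots+l_4)$&$(2l_i,l_{i+1};2)$, $i\in\Z/4$&$2/5$&$4[3,2]$\\
19&$\F_2$&$\frac12\sigma+\frac56\sigma_\infty+F$&$(6\sigma_\infty,F;6)$&$2/5$&$[2,3,2^5]+[4]$\\
20&$\F_2$&$\frac13\sigma+\sigma_\infty+\frac23F$&$(3F,\sigma_\infty;3)$&$2/5$&$[2,3]+[4,2,2]$
\end{longtable}

\begin{longtable}{c|c|l|c|c|l}
\caption{Types with $2K_Z+L_Z\sim\delta F$.}\\
fiber&$\gamma_0$&points&$(\delta,u')$&$r$&graph\\\hline
$\I_0$&$1$&&$(0,0)$&$3/7$&$[4,2]$\\
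&&&$(0,2)$&$2/5$&$[4,2,2]$\\
&&&$(0,3)$&$3/8$&$[4,2^4]$\\
&&&$(2,0)$&$4/11$&$[4,3]$\\\hline
$\I_0$&$5/4$&$(4C_0;5)$&$(0,0)$&$11/27$&$[2^4,4,2]$\\
&&&$(0,2)$&$7/19$&$[2^4,4,2,2]$\\
&&&$(2,0)$&$15/43$&$[2^4,4,3]$\\\hline
$\I_0$&$3/2$&$(2C_0;3)$ twice&$(0,0)$&$5/13$&$\st{4;[2],[2,2],[2,2]}$\\\hline
$\I_0$&$(4-\rho)/4$&$(4C_0,\sigma;4)$&$(1,0)$&$7/18$&$[3,2^3]+[4]$\\
&&&$(1,2)$&$5/14$&$[2,3,2^3]+[4]$\\
&&&$(3,0)$&$9/26$&$[4,2^3]+[4]$\\\hline
$\I_0$&$(5-\rho)/4$&$(4C_0,\sigma;5)$&$(1,0)$&$13/35$&$[3,2^4,4]$\\\hline
$\II_2$&$1$&&$(0,0)$&$5/11$&$[2,3,2,2]$\\
&&&$(0,2)$&$3/7$&$[2,3,2^3]$\\
&&&$(0,3)$&$2/5$&$[2,3,2^5]$\\
&&&$(2,0)$&$7/19$&$[2,3,2,3]$\\\hline
$\II_3$&$1$&&$(0,0)$&$4/9$&$\st{2;[2],[3],[2,2]}$\\
&&&$(0,2)$&$2/5$&$\st{2;[2],[3],[2^3]}$\\
&&&$(2,0)$&$6/17$&$\st{2;[2],[3],[2,3]}$\\\hline
$\II_4$&$1$&&$(0,0)$&$3/7$&$\st{2;[2],[2,2],[2,3]}$\\\hline
$\II_2$&$3/2$&$(2C_0;3)$&$(0,0)$&$3/7$&$\st{3;[2],[2,2],[2,2]}$\\
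&&&$(0,2)$&$5/13$&$\st{3;[2],[2,2],[2^3]}$\\
&&&$(2,0)$&$13/37$&$\st{3;[2],[2,2],[2,3]}$\\\hline
$\I_{2,1}$&$1$&&$(0,0)$&$2/5$&$\st{2;[2],[3],[3]}$\\
$\I_{3,0}$&$1$&&$(0,2)$&$2/5$&$[2,2,3,2,2]$\\
$\I_{2,0}$&$2/3$&$(2C_0,\sigma;2)$&$(1,0)$&$2/5$&$2[3,2]$\\
$\I_{1,0}$&$6/7$&$(2C_1,C_0;2)$, $(2\sigma,C_0;2)$&$(0,0)$&$5/12$&$[2,3,2]+2[3]$\\
$\I_{1,0}$&$9/7$&$(2C_1,C_0;3)$, $(2\sigma,C_0;3)$&$(0,0)$&$4/11$&$[3,2,2,3,2,2,3]$
\end{longtable}}

\begin{corollary}\label{spec}
The set $\FS_2\cap(1/3,1/2)$ is as stated in Theorem \ref{intro1}.
\end{corollary}

\begin{proof}
In the series, $r=p/(3p-t)$ with $t=18-2N$, and $p$ is any integer with $p>t$ and $p\equiv-J-N\pmod3$. The values $N=6,4,3$ give the three sets. They contain every $b/a\in(1/3,1/2)$ such that $3b-a$ divides $4$ or $6$. This covers the other series and all the remaining values except $9/19$.
\end{proof}

We turn to the proof of Theorem \ref{main}. Each listed triplet satisfies Lemma \ref{conv}. In the series and in Table 2, the relation $-K_Z\equiv rL_Z+(1-r)E$ is checked by intersecting with the vertical curves and with $L_Z$. The divisor $E$ of the last three types is given in Section \ref{big}. The graphs are read off from Lemma \ref{elim}, and the pairs ($r$, graph) are pairwise distinct. It remains to go through the cases of Proposition \ref{cases}. In the first three we put $N:=\deg\Delta>0$.

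\subsection{The case $Z=\pr^2$}

Let $h:=\deg L_Z$. Then $p=3h-N$, $L^2=h^2-N$ and $\deg E=N/h$. So $N=9$ if $h=4$, $6\leq N\leq9$ if $h=5$, and $N\leq8$ if $h=6$. By Riemann--Roch and Lemma \ref{basic} (2), the support of $E$ lies in a cubic.

The multiplicities of a component of degree $j$ at the centers add up to $jh$. For an irreducible cubic this sum is at most $N+1$, which is too small. Counting centers, we see that the support is a line, or two lines with $h\leq5$, or a conic or a triangle with $h=4$.

If the support is irreducible of degree $j$, all points are free. So the coefficient $N/(jh)$ is $1$, or $(c+1)/c$ with $c\mid jh$. This gives types 1, 4, 6, 7 and 8.

Let $E=\gamma_1l_1+\gamma_2l_2$. If the node is not in $\Delta$, then $h=4$ and $\gamma_i\in\{1,5/4,3/2\}$, which gives type 2. Otherwise we may assume that $l_1$ has contact one at the node. If $h=5$, all nine centers lie on the lines, so $\gamma_1=1$ and we get type 5. If $h=4$, then $(\gamma_1,\gamma_2)$ is $(1,5/4)$ or $(4/3,11/12)$. In both cases $l_2$ has no free point, so the node is $(4l_2,l_1;m)$ with $m=6$ or $5$, respectively. The first contradicts \eqref{loc}. In the second, blowing up the node gives the member $n=2$ of the series with fibers b and d.

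For a triangle, the three nodes are in $\Delta$ and all centers lie on the lines. Thus $m=c$ at every point, and $c\leq3$. If one coefficient were $1$, the other two would lie in $\{1/2,2/3\}$ by \eqref{loc}, whereas their sum is $5/4$. So there are no free points. Every node has a contact equal to one, so every line has contacts $1$ and $3$. This is type 3.

\subsection{The case $Z=\F_n$ with $L_Z\cdot F=2$}

Here $E\cdot F=2$, so $f\geq2$ and $p\leq4$ in Lemma \ref{basic} (3). Hence $(p,L^2)$ is $(4,10)$ or $(3,7)$. By the same lemma, the horizontal part of $E$ consists of two sections, with coefficients $\gamma_1\leq1\leq\gamma_2$.

Since $K_M+L$ is trivial on the fibers, we may choose $Z$ anew by contracting all fiber components which miss the first section. That section becomes $\sigma\subset\F_n$, and $L_Z=2\sigma+2nF$. So $(n,N)$ is $(5,10)$ or $(4,9)$. The second section $\sigma'$ contains $2n+2\sigma\cdot\sigma'$ centers, so it is $\sigma_\infty$. Each fiber in $E$ needs a center off $\sigma_\infty$.

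For $n=5$ this gives type 9. For $n=4$ we have $E\equiv2\sigma+\frac92F$. If $E$ contains no fiber, we get type 10. Otherwise it contains exactly one, with coefficient $9/2-4\gamma_2\leq1/2$. This fiber has no free point, so it carries $(2F,\sigma_\infty;2)$. Then $\gamma_2=1$, which is type 11.

\subsection{The case $Z=\F_n$ with $L_Z\cdot F=3$}

Here $E\cdot F=\kappa\in(1,3/2)$, and
\[
3p-L^2=18-2N,\qquad p=(K_Z+L_Z)^2+10-N.
\]
So $N\leq8$ and $p\geq4$. By Lemma \ref{basic} (3), the horizontal part of $E$ consists of one or two sections.

\smallskip
\textbf{One section.} Call it $\sigma$; it need not be minimal. Put $J:=L_Z\cdot\sigma$ and $n:=J-\sigma^2$, so that $p=3n+6-J-N$. Let $F$ be a fiber in $E$. If $F\cap\sigma\in\Delta$, then $F$ has no free point: otherwise its coefficient would be at least one, and $\kappa>1$ would violate \eqref{loc}. So every fiber in $E$ is of one of the kinds a--d. If $\sigma$ has no free point, we get the series, where the condition on $n$ says $r<1/2$.

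Otherwise $\kappa=(c+1)/c$ with $c\geq3$. Then
\[
p=2(9-N)(c-1)/(c-2),\qquad 3\mid p+J+N.
\]
For $c=3$ this says $3\mid J$, which gives types 12--15. For $c=4$ we have $N\in\{5,8\}$, and $p\geq4$ leaves type 16. For $c=5,6,7$ we have $(J,N)=(c,c+1)$ and $p=8,5,12/5$, respectively. This leaves type 17.

\smallskip
\textbf{Two sections.} Call them $\sigma_1,\sigma_2$, with coefficients $\gamma_1\leq\gamma_2$, and put $\lambda_i:=L_Z\cdot\sigma_i$. Then $\lambda_1\equiv\lambda_2\pmod3$. Since $\gamma_1<3/4$, there is no free point on $\sigma_1$. Put $\iota:=\sigma_1\cdot\sigma_2$. Let $\iota'\leq\iota$ be the number of centers on both sections, and $w$ the number on neither. From $-K_Z\sim\sigma_1+\sigma_2+(2-\iota)F$ we get
\[
N=\lambda_1+\lambda_2-\iota'+w,\qquad 6-p=3\iota-\iota'+w\leq2.
\]
As $18-2N<p\leq6$, we have $N\in\{7,8\}$. There are at most $w$ fibers in $E$. If $p=4$, then $N=8$, $Z$ is $\F_0$ or $\F_2$, $L_Z\equiv-\frac32K_Z$ and $E\equiv-\frac23K_Z$.

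If $\iota>0$, then $\iota=\iota'=1$, $w=0$, $p=4$ and $\{\lambda_1,\lambda_2\}=\{3,6\}$. The class of $E$ is then proportional to one of the two sections, which is absurd. So $\iota=0$. If $w=0$, then $\lambda_1>0$ and all points are free, again a contradiction.

Let $w=1$. Then either $\kappa=7/6$ and $\{\lambda_1,\lambda_2\}$ is $\{0,6\}$ or $\{3,3\}$, or $\kappa=11/8$ and it is $\{2,5\}$. If $E$ contains no fiber, then $\lambda_1=0$, and $\sigma_1$ is an isolated $(-2)$-curve in $E_M$, which is impossible. So $E$ contains one fiber, with coefficient $\gamma$. Both nodes are in $\Delta$, and $m=c$ at every point. Hence $\lambda_1\geq2$ and $\gamma_1=1-\gamma/\lambda_1$. If the fiber has a free point, then $\gamma=1$ and $\kappa=2-1/\lambda_1-1/\lambda_2$, which is false. Otherwise the fiber has contact two at $\sigma_2$. Then $\gamma_2=1$, $\gamma=1/2$ and $\gamma_1\geq3/4$, which is also false.

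So $w=2$ and $p=4$. On $\F_2$ the sections are $\sigma$ and $\sigma_\infty$, and $\sigma$ carries no center. There is exactly one fiber in $E$, and its node with $\sigma_\infty$ is in $\Delta$. The curve with contact one there has coefficient one. This gives types 19 and 20.

On $\F_0$ there are one or two fibers in $E$. If there is one, the other ruling puts us in the case of one section. If there are two, all four nodes are in $\Delta$, and $m=c\leq2$ at every point. A side of coefficient one would force both adjacent sides to have coefficient $1/2$, whereas their sum is $4/3$. So there are no free points, and we get type 18.

\subsection{The case $2K_Z+L_Z\sim\delta F$}

In this case and the next, put $\nu:=\deg\Delta$ and $\rho:=(2-4r)/(1-r)\in(0,1)$. Then
\begin{equation}\label{rho}
E\equiv-\tfrac\rho2K_Z-(1-\tfrac\rho2)A,\qquad 1/(1-r)=2-\tfrac\rho2.
\end{equation}
As $L_Z$ is nef, the singular fibers of $Z$ consist of $(-1)$- and $(-2)$-curves. So they have the shapes $\I$ and $\II$ of Theorem \ref{main}. We have $3p-L^2=2(K_M^2-\delta)>0$.

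\begin{claim}
We can choose the fibration so that the horizontal part of $E$ is $\rho\sigma$ for a section $\sigma$.
\end{claim}

\begin{proof}
We have $h^0(-K_M)\geq K_M^2+1\geq\delta+2$. By Lemma \ref{basic} (2), the reduced horizontal part $H$ of $E_M$ has $H\cdot F\in\{1,2\}$. Suppose $H\cdot F=2$. Then $|-K_M|=H+V+|cF|$, where $V$ is vertical and $c\geq\delta+1$. By adjunction, $(V+cF)\cdot H$ is twice the number of connected components of $H$.

Assume $V\cdot H=0$. Anticanonical divisors on a rational surface are connected, so $V=0$ and $E_M\leq\rho H$. A $\phi$-exceptional $(-1)$-curve would have degree one on both $H$ and $E_M$; hence $\Delta=\emptyset$. Since $L$ is primitive, $\delta$ is odd. Then $c=2$, and $H$ consists of two sections. But sections have odd $L$-degree, a contradiction.

So $V\cdot H>0$. Then $c=1$, $\delta=0$, $K_M^2=1$, and $H$ consists of disjoint sections $H_1,H_2$. Riemann--Roch gives $2\geq h^0(-K_M-H_i)\geq-1-H_i^2$. As $K_{M/Z}\cdot H_i=2K_M\cdot H_i$, the image $\sigma_i\subset Z$ has $\sigma_i^2=-H_i^2-4\in\{-1,-2\}$.

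We show that $Z$ has a second fibration. If some $\sigma_i$ is a $(-1)$-curve, or if $Z$ has two singular fibers, then some $\sigma_i$ lies in a chain $[1,2,\dots,2,1]$, which is a fiber of one. Otherwise there is a single singular fiber, and $(\sigma_1-\sigma_2)^2\leq-4$. This square would be $0$ or $-1$ for a fiber $\II_u$. So the fiber is a chain $C_0,\dots,C_u$, which the sections meet at distance at least four. Here $u=7-\nu\leq5$, because $\Delta\neq\emptyset$ and all $L_Z$-degrees are even. So one section, say $\sigma_1$, meets an end, say $C_0$, and $\sigma_1+2C_0+C_1$ defines a second fibration.

The moving part of $|-K_M|$ is $|F|$. So the horizontal degree of the support of $E$ for the second fibration cannot be two.
\end{proof}

There is no free point on $\sigma$. So each point of $\Delta$ lies on a vertical component of $E$, which is a nonsingular fiber with four centers or a $(-1)$-curve with two.

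Consider a fiber with $u+1$ components on which $\Delta$ has total length $\nu_0>0$. We claim $u+\nu_0\geq4$. If not, the fiber is $\I_{1,0}$ and $\nu_0=2$. Its coefficients satisfy $\gamma_0=\gamma_1+\rho/2$. So $C_0$ contains both centers and $\gamma_1=0$. Summing \eqref{loc} gives $2\leq2\rho$, a contradiction.

Since $K_M^2\geq1$, at most one fiber meets $\Delta$. Put $J:=L_Z\cdot\sigma$, so that $J\equiv\delta\pmod2$. If $\Delta$ were empty, $L$ would be divisible by two. So exactly one fiber meets $\Delta$; let it have $u+1$ components.

In any other singular fiber the $(-1)$-curves have coefficient zero, so by \eqref{rho} that fiber is $\I_{2i,i}$ or of shape $\II$. These fibers account for $u'\leq3$ blowups, so they are as in the theorem. Now \eqref{deg} and \eqref{rho} give
\begin{equation}\label{glob}
\rho=\frac{\nu+4\delta}{8+3\delta-u-u'},\qquad \nu+u+u'+\delta\leq7,\qquad\delta\equiv J\pmod 2.
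\end{equation}
In particular,
\begin{equation}\label{low}
\rho\geq\frac{\nu}{8-u},\qquad\text{and}\qquad\rho\geq\frac{\nu+4}{11-u}\ \text{ if $J$ is odd}.
\end{equation}
Equality holds only for $(\delta,u')=(0,0)$ and $(1,0)$, respectively. We go through the possibilities for the fiber meeting $\Delta$, writing $\gamma_i$ for the coefficient of $C_i$.

\smallskip
\textbf{(a) The fiber is $\I_0$.} If $J=0$, or if $C_0$ has contact four at $\sigma$, then \eqref{loc} and \eqref{glob} give the twelve types $\I_0$. Otherwise $C_0$ also has free points. If its contact $c$ at $\sigma$ is $2$ or $3$, then $c\gamma_0\in\Z$, and \eqref{loc} gives $\rho\in\Z$. If $c=1$, then $\gamma_0\in\{1,4/3\}$, and $(\nu,J(1-\rho))$ is $(J+3,1)$, $(J+4,4/3)$ or $(J+5,1/3)$. Each contradicts $1-\rho\leq(8-\nu)/8$.

\smallskip
\textbf{(b) The fiber is $\II_u$.} All points are free, so $\nu\in\{2,3\}$ and $\gamma_0=\nu/2$. The curve meeting both components of multiplicity one has coefficient $(\nu+(u-2)\rho)/2$. So $(u-1)\rho<4-\nu$. With \eqref{glob}, this leaves the eleven types $\II_u$.

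\smallskip
\textbf{(c) The fiber is $\I_{u,i}$ and all points are free.} Let $\Delta$ have total lengths $a\geq a'$ on $C_0$ and $C_u$. Then $a,a'\in\{0,2,3\}$ and
\[
2\gamma_i=a+i\rho=a'+(u-i)\rho.
\]
If $a=a'$, then $u=2i$, and \eqref{glob} gives the type $\I_{2,1}$. If $(a,a')=(3,2)$, then $u=2$ and $\rho=1/2$, against \eqref{low}.

Let $a'=0$, so that $\rho=\nu/(u-2i)$ and $u>\nu$. If $\delta>0$, then $(\nu,u,\delta)=(2,3,2)$, and \eqref{glob} gives $\rho=10/11\neq2/3$. So $\delta=0$ and $2(u-i)+u'=8$. If $u'=2$, we get the type $\I_{3,0}$. Otherwise $u-i=4$ and $u'=0$. Then $\sigma+2(C_0+\dots+C_i)+C_{i+1}$ is a fiber $\II_{i+2}$ of another fibration, and the section $C_{i+2}$ is the only horizontal component of $E$ for it. So we are in case (b).

\smallskip
\textbf{(d) The fiber is $\I_{u,0}$, with $\sigma\cap C_0\in\Delta$ and $C_0\cap C_1\notin\Delta$.} Let $m$ be the length at $\sigma\cap C_0$, and define $a'$ as in (c). Then $2\gamma_0=a'+u\rho$.

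If $C_0$ has contact two, then $J=1$, $\rho=(m-a')/(u+1)$ and $m+a'+u\leq6$. The candidates for $(m,a',u)$ are $(2,0,2)$, $(2,0,3)$, $(2,0,4)$, $(3,0,3)$ and $(3,2,1)$. Only the first satisfies \eqref{low}, and it gives the type $\I_{2,0}$.

If $C_0$ has contact one, then $\gamma_0=1$, $a'=0$, $\rho=2/u=1-1/J$ and $\nu=J+1$. So $(J,u)$ is $(2,4)$ or $(3,3)$, against \eqref{low}.

\smallskip
\textbf{(e) The fiber is $\I_{1,0}$, with $C_0\cap C_1\in\Delta$.} This is the only case left, as $\Delta$ misses the vertical $(-2)$-curves. We have $\gamma_0=\gamma_1+\rho/2$, and $\gamma_1>0$ by Lemma \ref{local}. If $C_1$ had contact one, then $\gamma_1=1<\gamma_0$ would violate \eqref{loc}. So the node is $(2C_1,C_0;m)$, with $m\in\{2,3\}$ and $3\gamma_0=m+\rho$.

As $\gamma_0\neq1$, the other point on $C_0$ is $(J\sigma,C_0;m')$, with $J\rho+\gamma_0=m'$. Hence $(\nu,(3J+1)(1-\rho))$ is $(J+2,3)$, $(J+3,4)$ or $(J+4,1)$, and $J\leq4$. By \eqref{low}, only the first and the third with $J=2$ remain, and equality holds for both. These are the two types $\I_{1,0}$.

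\subsection{The case $2K_Z+L_Z$ nef and big}\label{big}

Let $L_X,E_X$ be the images of $L,E$ on $X$, and let $N$ be the number of blowups in $M\to X$. The centers of $\psi$ have multiplicity two in $L$, those of $\phi$ have multiplicity one, and
\[
E=\psi^*E_X-\tfrac\rho2K_{Z/X}.
\]
All centers lie over $E_X$, so $E_X\neq0$. Each blowup lowers $3p-L^2$ by two.

Let $X=\pr^2$. If $\deg L_X=8$, then $N\leq3$; if $\deg L_X=7$, then $N\leq6$. So the support of $E_X$ lies in a cubic. A line in $E_X$ needs at least four centers, and two lines, a conic or a cubic need at least seven. Thus $\deg L_X=7$, and $E_X=(2\rho-1)C$ for a line $C$.

Let $X=\F_n$ and $a:=A_X^2$. Then $N\leq6-a\leq4$ and $E\cdot F=3\rho/2-1<1/2$. If $E_X$ were vertical, then $\rho=2/3$ and $E_X\cdot A_X=(2-a)/3\leq0$, which is impossible. An exceptional curve of self-intersection at most $-3$ has coefficient at least $1/3$ in $B$, hence more than $1/2$ in $E_M$. So a horizontal component of $E_M$ is a $(-2)$-curve. It is $A$-trivial, since $L=-2K_M+\phi^*A+K_{M/Z}$. Hence it is $\sigma$, and $n=a=2$. A fiber in $E_X$ needs at least three centers. Therefore $L_X=5\sigma_\infty$ and $E_X=(3\rho-2)(C+\frac12\sigma)$ for a fiber $C$.

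In both cases $\lambda:=L_X\cdot C\in\{5,7\}$ is odd, and the coefficient $\gamma$ of $C$ satisfies $\gamma<1$ and $\gamma-\rho/2<1/2$. So $\Delta$ has a point on $C$, and this point is not free. It lies on a $\psi$-exceptional $(-1)$-curve $G$, obtained by $i$ blowups along $C$, where $2i<\lambda$. The coefficient of $G$ is $i(\gamma-\rho/2)<i/2$.

If $G$ had contact one, its coefficient would be one, so $i\geq3$. By \eqref{loc}, $C$ would have contact at least two, and $\lambda\geq8$. So the point is $(2G,C;m)$, and $m=\gamma+2i(\gamma-\rho/2)\leq i$.

If $2i+1=\lambda$, there are no other centers, and we get the last three types. Otherwise $\lambda=7$ and $i=m=2$, so $\rho=7/8$. Then $L_X\cdot E_X=\nu+\rho(N-\nu)$ reads $42=8\nu+7(N-\nu)$, which is impossible for $0<\nu\leq N\leq6$. This completes the proof of Theorem \ref{main}.\qed

\section{Surfaces with smaller fractional indices}\label{std}

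\subsection{Standard surfaces}

Let $M$ be a nonsingular projective surface with a fibration and a section $\sigma$ with $\sigma^2=-n\leq-2$. Let $M\to Y$ contract all vertical curves of self-intersection at most $-2$. On $Y$ put
\[
s:=-\sigma^2,\qquad\chi:=-(K_Y+\sigma)\cdot\sigma,\qquad H:=\sigma+sF.
\]
Then $s=n-\sum s_i$ and $\chi=2-\sum\chi_i$. Here $i$ runs over the singular fibers, and $s_i$ and $\chi_i$ are the coefficients of the root in the pullback of $\sigma$ and in the boundary of the crepant pullback of $K_Y+\sigma$. For a singular fiber, let $\Xi$ be the connected component of the exceptional locus of $M\to Y$ which contains the root; it is empty if the root is a $(-1)$-curve.

A fiber which is a chain starting at the root is described by a nonsingular fan in the right half plane. The section $\sigma$ corresponds to $(0,1)$, and the component $C_v$ of a primitive vector $v$ has the first coordinate of $v$ as its multiplicity.

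\begin{definition}\label{fib}
The \emph{standard fibers} and their \emph{degrees} are as follows.

\emph{Type A.} Take a primitive vector $v=(x,y)$ with $x\geq1$, and integers $N,z\geq0$ such that $w:=(0,-1)+zv$ is primitive. Put $g:=Nx+z$ and $m:=xg$, and assume $m\geq2$. Take the minimal resolution of the fan with rays $(0,\pm1)$, $w$ and, if $N>0$, also $v$. Then eliminate a subscheme of length $N$ of $C_v$, away from $\sigma$ and the other components. The degree is $m$ if $z>0$, and $g$ if $z=0$.

\emph{Type D.} Let $h$ be a positive odd integer. Put $T_1:=[2,1]$, and $T_h:=[2,1,3,2^{(h-3)/2}]$ for $h\geq3$. The fiber is $\st{h+1;T_h,T_h}$ with the central curve as root, or $\st{(h+3)/2;[2],[2],T_h}$ with an arm $[2]$ as root. The degree is $2h$.
\end{definition}

In type A with $z>0$, the curve $C_w$ is a $(-1)$-curve, since the multiplicities of its neighbors add up to less than twice its own. Lowering $C_v^2$ by $N$ replaces $w$ with $w+Nxv=(m,gy-1)$. So $\Xi$ is the Hirzebruch--Jung chain of $m/q$, where $0<q<m$ and $q\equiv1-gy\pmod m$. Hence
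\[
s_i=q/m,\qquad\chi_i=1-1/m.
\]
The divisor $H$ has degree $1/m$ on $C_w$, and $1/g$ on the $(-1)$-curves of the elimination. Note that $g=\gcd(m,q-1)$. Every coprime pair $(m,q)$ occurs with degree $m$, and also with degree $g$ if $m\mid g^2$. The decomposition $g=Nx+z$ is like the one in the singularity content of \cite{AK}.

In type D, we have $\chi_i=1$, and $s_i$ is $1/h$ or $(h+1)/(2h)$, respectively. The divisor $H$ has degree $1/(2h)$ on the $(-1)$-curves.

We call a singular fiber \emph{balanced} if all its $(-1)$-curves meet $\Xi$ and have the same value of $\omega$ (see Section \ref{trees}).

\begin{lemma}\label{bal}
Standard fibers are balanced. Conversely, a balanced fiber is standard if $\Xi$ is a chain starting at the root, or such a chain with two $(-2)$-curves attached to its last component.
\end{lemma}

\begin{proof}
In a chain where $C_w$ comes after $C_v$, Lemma \ref{tree} (1) gives
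\[
\omega(C_w)-\theta(C_v)=\frac{\det(w,v)-x}{x\,x_{C_w}}.
\]
This vanishes if and only if $w\in(0,-1)+\Z v$. With Lemma \ref{tree} (3), it shows that type A is balanced. For type D this is clear.

For the converse, let $\omega$ be the common value. Let $C$ be the first component, starting from the root, which has a $(-1)$-curve as a child or has two children.

Suppose that $C$ has a $(-1)$-curve $\Gamma$ as a child. Then $\omega=\theta(C)-(1-\mu_e/x_C)/x_\Gamma\leq\theta(C)$. Every simple branch contains a $(-1)$-curve. So by Lemma \ref{tree}, no proper descendant of $C$ has a simple branch, and the simple branches at $C$ form the elimination of a subscheme of $C$, of some length $N$. Contracting them leaves a chain. The part of this chain after $C$ contains at most one $(-1)$-curve $C_w$, since all $(-1)$-curves meet $\Xi$. If $N=0$, or if there is no such curve, the fiber is of type A. Otherwise $\omega(C_w)=\theta(C)$, and it is of type A by the formula above.

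Now suppose that $C$ has no such child. Then its children are the two $(-2)$-curves. Each of them has at most one child $\Gamma$, as $[1,2,1]$ is a whole fiber. There is no $(-1)$-curve beyond $\Gamma$, so both branches are chains. If a branch with first edge $e$ contains such a $\Gamma$, then
\[
\omega-\theta(C)=(2\mu_e/x_C-1)/x_\Gamma,
\]
which is positive exactly when the branch is simple. At least one branch is simple. A simple branch is a contractible chain $[2,1,\dots]$ with one $(-1)$-curve, so it is $T_h$ with $x_\Gamma=hx_C$.

Along the chain from the root to $C$, we have $\mu_e=1$ and the multiplicities increase strictly. If both branches are simple, then $x_C=1$, so $C$ is the root, and the two values of $h$ agree. Otherwise the nonsimple branch is a single $(-2)$-curve, and $x_C=2$. These are the two fibers of type D.
\end{proof}

\begin{proposition}\label{constr}
Suppose that $M$ has singular fibers, that they are all standard, and that $\chi>0$. Let $k$ be the least common multiple of their degrees. Then $\sigma\subset Y$ contracts to a point of a log del Pezzo surface $S$, the pullback of $L_S$ is $kH$, and
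\[
r(S)=\frac1k\Bigl(1+\frac{\chi}{s}\Bigr)=\frac1k\Bigl(1+\frac{2-\sum\chi_i}{n-\sum s_i}\Bigr).
\]
We call $S$ a \emph{standard surface of degree $k$}.
\end{proposition}

\begin{proof}
Since $\chi>0$, the contracted curves form log-terminal graphs. In particular $s>0$. The fibers are balanced, so $K_Y+2\sigma$ is numerically a multiple of $F$. Intersecting with $\sigma$ and the vertical curves, we find
\[
-(K_Y+(1-\chi/s)\sigma)\equiv(1+\chi/s)H.
\]
The divisor $H$ is nef and big, and $\sigma$ is the only $H$-trivial curve. So $-K_S$ is ample. The Picard lattice of $M$ is unimodular and is generated by $\sigma$ and the vertical curves. Hence the pullback of $jH$ is an integral class exactly when $jH$ has integral degree on all vertical $(-1)$-curves, that is, when $j\in k\Z$.
\end{proof}

There are at most three singular fibers, and $m\leq k^2$ in type A. So the standard surfaces of degree $k$ form finitely many series indexed by $n$.

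\subsection{The optimal bound}

\begin{thm}\label{main2}
Let $k\geq2$, and consider the log del Pezzo surfaces $S$ with $1/k\leq r(S)<1/(k-1)$. Let $b$ be the numerator of $r(S)$ in lowest terms.
\begin{enumerate}
\item If $b>\beta_k$, then $S$ is standard of degree $k$.
\item There is such a surface with $b=\beta_k$ which is not standard of degree $k$.
\item Among the surfaces which are not standard of degree $k$, there are only finitely many fractional indices, Picard numbers and resolution graphs.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For $k=3$ this follows from Theorem \ref{main}: the fibers a--d are of type A and degree three, and the other types have $b\leq15$. So let $k\neq3$.

Take any fibration of the minimal resolution $M$. Put $\tau:=1/r<k$ and $d:=L\cdot F\leq2k-1$. Note that $b\mid p$. Apply Lemma \ref{basic} (3) to all horizontal exceptional curves. If $f=0$, then $r=2/d$. If $f\geq2$, then $p\leq2d<\beta_k$. So $f=1$, and the only horizontal exceptional curve is a section $\sigma$. Its log discrepancy is $\epsilon=rd-1>0$, so $j:=d-k$ satisfies $0\leq j\leq k-1$. Put
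\[
\eta:=d-\tau>j,\qquad t:=dp-L^2=\eta p\geq\eta b.
\]

\emph{Step 1. All singular fibers are balanced.} Let $\psi\colon M\to\F_n$ contract all fiber components except the roots, and write $L=d\psi^*(\sigma+nF)-\sum\xi_CC$, with $\xi_C=0$ on the roots. For an edge $e$ from $C$ to $C'$, let $P_e$ be the part of the fiber supported on its branch, and put $d_e:=L\cdot P_e\in[0,d]$. We have $P_e\cdot C=x_{C'}$ and $P_e\cdot C'=-x_C$, and $P_e$ is trivial on the other components. Therefore
\begin{equation}\label{xi}
\xi_{C'}/x_{C'}-\xi_C/x_C=d_e\ell_e.
\end{equation}
Intersect $-dK_M-L\sim d\sigma+2dF-\sum(da_C-\xi_C)C$ with $L$. By \eqref{xi} and Lemma \ref{tree} (1),
\begin{equation}\label{cost}
t=2d^2-\sum_{\text{singular fibers}}(d^2-d\Lambda+W),\qquad\Lambda:=\sum_CL\cdot C,\quad W:=\sum_ed_e(d\mu_e-d_e)\ell_e.
\end{equation}
Each fiber has $\Lambda\leq d$ and $W\geq0$.

The coefficient of $C$ in $B$ is $x_CB_0-a_C+r\xi_C$, where $B_0$ is the coefficient of the root. It vanishes on the $(-1)$-curves. So $\omega(\Gamma)-r\xi_\Gamma/x_\Gamma$ is the same for all $(-1)$-curves $\Gamma$ of a fiber.

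Suppose $\omega(\Gamma)>\omega(\Gamma')$, and write $x,a,\xi$ and $x',a',\xi'$ for the invariants of these curves. Then $r=(ax'-a'x)/(\xi x'-\xi'x)$, so the denominator $\tau b$ of $r$ is at most $\xi x'-\xi'x$. An edge which leads to $\Gamma$ but not to $\Gamma'$ has $d-d_e\geq x'$. Summing \eqref{xi} over these edges gives
\[
\tau b\leq xx'\sum d_e\ell_e\leq xW.
\]
Also $\Lambda\leq d-x+1$. So \eqref{cost} gives $t+W\leq d(c-x)$, where $c:=2d+1$. Hence
\[
b(\tau+\eta x)\leq dx(c-x).
\]
We have $x(c-x)(4\tau+\eta c)\leq c^2(\tau+\eta x)$ and $4\tau+\eta c>4k+jc$. Consequently
\[
b<G:=\frac{dc}{j+4k/c}.
\]
If $j=0$, then $G=(k+\frac12)^2$. If $j=1$, then $G<10$ for $k=2$, and $G\leq\frac37(k+1)(2k+3)\leq(k+1)^2$ for $k\geq4$. If $j\geq2$, then $k\geq4$ and $G\leq dc/(j+1)$. This bound is convex in $j$. Its values at $j=2$ and $j=k-1$ are $(k+2)(2k+5)/3$ and $8k-6+1/k$. In all cases $G\leq\beta_k+1$, a contradiction.

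So $\omega$ and $\xi/x$ are constant on the $(-1)$-curves of each fiber. Thus $L$ is the pullback of $dH$, and every vertical $(-1)$-curve meets $\sigma$ or $\Xi$. Each singular fiber has a $(-1)$-curve other than its root, so $\Xi\neq\emptyset$, and the fiber is balanced. We now have
\[
L^2=d^2s,\qquad\epsilon=\chi/s,\qquad t=\epsilon L^2=d^2\chi.
\]

\emph{Step 2. If some fiber is not standard, then $\chi\leq1$ and $\epsilon>1/5$.} By Lemma \ref{bal}, the graph of the singular point under $\sigma$ is then a star with its center in $\Xi$, and the two arms not containing $\sigma$ are not both $[2]$. So the arm containing $\sigma$ has determinant at most five. The entries of the inverse of its negated intersection matrix are thus at least $1/5$, which gives $\epsilon>1/5$.

Let $D$ be the chain from the root to the center, plus half of each of the two children of the center. Then $K_M+\sigma+D$ is nef over $Y$. The negativity lemma gives $\chi_i\geq1$ for this fiber.

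\emph{Step 3. Conclusion.} Let $j=0$. If some fiber is not standard, then
\[
b\leq d^2/\eta=k(1+1/\epsilon)<6k\leq\beta_k+1,
\]
a contradiction. So $S$ is standard, and its degree is $d=k$ by Proposition \ref{constr}.

It remains to exclude $j\geq1$. If $\chi\leq1$, then $t\leq d^2$. If $\chi>1$, there is exactly one singular fiber. It is of type A and degree $d\leq m$, and $t=d^2+d^2/m$. In either case $b<d(d+1)/j$. This bound is convex in $j$, and for $k\geq4$ it is at most $(k+1)^2$ at $j=2$ and at $j=k$. So $j=1$ and $b\leq k^2+3k+1$.

Thus $k$ is odd, $d=k+1$ is even, and $d^2\leq b\leq p<t\leq d^2+d$. Hence $\chi>1$ and $p=b$. The integers $p$ and $L^2$ are then coprime, so both are odd, and so is $t$. It follows that $d\neq m$. So $d=g$, and $N=d^2/m$ divides $d$. Then $N$ divides both
\[
L^2=d^2n-Nq\qquad\text{and}\qquad p=d(n+1)-N(q-1)/d.
\]
So $N=1$ and $p=d^2$, which contradicts that $p$ is odd.

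(2) Put $d:=k+1$. We take a standard surface of degree $d$ with one singular fiber, of type A. For even $k$, take $(m,q,n)=(d,2,d)$. Then $p=d^2+d-1$ and $L^2=kp-1$. For odd $k$, take $(m,q,n)=(d^2,d+1,k)$ with $z=0$. Then $p=d^2-1$ and $L^2=kp-2$. In both cases $1/k<r<1/(k-1)$ and $b=p=\beta_k$.

If $S$ were standard of degree $k$, then $M$ would have fibrations of $L$-degrees $k$ and $k+1$. The Hodge index theorem would give $L^2\leq2k(k+1)$, which is false.

(3) By (1), we have $b\leq\beta_k$. Take a fibration as in (1), so that $d\leq2k$. If $f\geq2$, then $p\leq4k$. If $f=1$, then $\eta\geq1/b$, and $p\leq2d^2b$ by \eqref{cost}. If $f=0$, then $M$ contracts to $\F_n$ with $n\leq1$, so $L^2\leq\tau^2K_{\F_n}^2\leq8k^2$. Thus $p$ and $L^2$ are bounded.

Since $(K_M+L)^2\geq0$, the number $K_M^2$ is bounded below, so the Picard number of $M$ is bounded. Finally, if the exceptional curves have self-intersections $-n_i$, then
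\[
\tfrac13\sum(n_i-2)\leq K_M\cdot B=rp-K_M^2,
\]
so the $n_i$ are bounded as well.
\end{proof}

\begin{corollary}
Let $k\geq2$. If $0<r(S)-1/k\leq1/(k^2\beta_k)$, then $S$ is standard of degree $k$.
\end{corollary}

\begin{proof}
Write $r(S)=b/a$. Then $a<kb$, so $r(S)-1/k\geq1/(ak)>1/(k^2b)$. Hence $b>\beta_k$.
\end{proof}

\begin{thebibliography}{KM}
\bibitem[AK]{AK} M.~Akhtar and A.~Kasprzyk, \emph{Singularity content}, arXiv:1401.5458.
\bibitem[A]{A} V.~Alexeev, \emph{Fractional indices of log del Pezzo surfaces}, Math. USSR-Izv. \textbf{33} (1989), 613--629; correction, ibid. \textbf{37} (1991), 465--466.
\bibitem[AN]{AN} V.~Alexeev and V.~Nikulin, \emph{Del Pezzo and K3 surfaces}, MSJ Memoirs \textbf{15}, 2006.
\bibitem[Ar]{Ar} M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.
\bibitem[FJ]{FJ} C.~Favre and M.~Jonsson, \emph{The valuative tree}, Lecture Notes in Math. \textbf{1853}, Springer, 2004.
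\bibitem[F1]{F} K.~Fujita, \emph{Log del Pezzo surfaces with not small fractional indices}, arXiv:1401.0988.
\bibitem[F2]{F2} K.~Fujita, \emph{Log del Pezzo surfaces with large volumes}, arXiv:1401.1588.
\bibitem[FY]{FY} K.~Fujita and K.~Yasutake, \emph{Classification of log del Pezzo surfaces of index three}, arXiv:1401.1283.
\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem[M]{M} S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.
\bibitem[N]{N} N.~Nakayama, \emph{Classification of log del Pezzo surfaces of index two}, J. Math. Sci. Univ. Tokyo \textbf{14} (2007), 293--498.
\bibitem[PP]{PP} K.~Palka and T.~Pe{\l}ka, \emph{Classification of del Pezzo surfaces of rank one. I. Height 1 and 2. II. Descendants with elliptic boundaries}, arXiv:2412.21174.
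\end{thebibliography}

\end{document}
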